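\documentclass[10pt, a4paper, leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\A{\mathbb A}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\cF{\mathcal F}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dto{\dashrightarrow}

\title{Degrees of birational permutations of the plane\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the degree needed to realize a permutation of $\PP^2(\F_q)$ by a
bijective Cremona transformation is $q^{\Theta(q)}$. Every realizable permutation
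is obtained in degree at most $q^{Cq}$, and almost all of them require degree at
least $q^{(2/3-o(1))q}$. The lower bound uses the minimal model program along a
segment of ample classes, and the upper bound uses reflections in pencils of
conics. We also prove the corresponding result for polynomial automorphisms of
the affine plane.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $k=\F_q$ be a finite field. A birational transformation $f$ of $\PP^2_k$ is
called \emph{bijective} if $f$ and $f^{-1}$ are defined at every rational point.
It then induces a permutation of the $q^2+q+1$ points of $\PP^2(k)$. We denote by
$G_q$ the group of permutations obtained in this way.

The group $G_q$ is known. Cantat \cite{Ca} proved that it is the full symmetric
group if $q$ is odd or $q=2$, and that it always contains the alternating group.
Asgarli, Lai, Nakahara and Zimmermann \cite{ALNZ} gave explicit constructions and
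studied the parity of the permutations in characteristic $2$. Genevois, Lonjou
and Urech \cite{GLU} proved that they are all even if $q\geq 4$ is even.

These results leave open the quantitative form of the problem. For
$\sigma\in G_q$, let $\deg(\sigma)$ be the smallest degree of a bijective
transformation inducing $\sigma$. How large is $\deg(\sigma)$? There are
$q^{(2+o(1))q^2}$ permutations, and Cremona transformations of degree $d$ depend
on $4d+6$ parameters \cite{BCM}, so one might expect a degree of order $q^2$ to
be enough. Counting transformations only gives lower bounds which are polynomial
in $q$, and we are not aware of a better bound in the literature. We show that
$\log\deg(\sigma)$ has order $q\log q$, both typically and in the worst case (see
Theorem \ref{thm_main} for the precise statement).

\begin{thm}\label{thm_intro}
There is an absolute constant $C$ such that $\deg(\sigma)\leq q^{Cq}$ for every
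$q$ and every $\sigma\in G_q$. As $q\to\infty$, almost every $\sigma\in G_q$
satisfies $\deg(\sigma)\geq q^{(2/3-o(1))q}$.
\end{thm}

The lower bound follows from the fact that transformations of large degree induce
few distinct permutations (see Theorem \ref{thm_count}).

\begin{thm}\label{thm_intro_count}
Bijective transformations of degree at most $d$ induce at most
$(2d)^{(3+o(1))q}$ permutations of $\PP^2(\F_q)$, where $o(1)$ tends to zero as
$q\to\infty$, uniformly in $d$.
\end{thm}

The constant $3$ in Theorem \ref{thm_intro_count} is optimal, see
\S\ref{section_moves}. We do not know whether the constant $2/3$ in Theorem
\ref{thm_intro} is optimal.

\subsection{Structure of the proof of Theorem \ref{thm_intro}}
On a resolution of $f$, we join the two pullbacks of the class of a line by a
sequence of about $\log_2 d$ ample classes. The minimal model program attaches a
del Pezzo surface or a conic bundle to each of them. This cuts $f$ into pieces of
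three kinds: maps of bounded degree, maps with a bounded number of base points,
and maps preserving a fibration in conics. There are few pieces of the first two
kinds. There can be very many pieces of the third kind, but the rational points
lie in only $q+1$ fibers. Whatever their degree, such pieces therefore induce at
most $q^{3q+O(1)}$ bijections. Roughly speaking, a typical permutation needs
$2q/3$ of these pieces, and each of them multiplies the degree by $q$.

For the upper bound, we show that a transformation of degree $q^{O(1)}$ can
perform a number of prescribed disjoint $3$-cycles proportional to $q$, while
fixing all the other rational points. Every even permutation is a product of
$O(q)$ such steps.

\subsection{Related techniques}
Factoring a birational map by varying an ample class on a resolution is the
approach of Hacon and McKernan to the Sarkisov program \cite{HM}. Our two
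unbounded kinds of pieces correspond to the Halphen and Jonqui\`eres twists of
\cite{DF}, and the same dichotomy appears in Lonjou's study of the Voronoi
tessellation associated with the Cremona group \cite{Lo}. We do not use the
classification of Sarkisov links. Acting fiber by fiber on a fibration in conics
is the basic construction in \cite{Ca, ALNZ}, and in the work of Biswas and
Huisman on real surfaces \cite{BH}. The comparison between the number of
permutations and the number of short descriptions is Shannon's argument in
circuit complexity.

\subsection{Polynomial automorphisms}
Maubach \cite{Mau} proved that polynomial automorphisms of $\A^2_k$ induce every
permutation of $k^2$ if $q$ is odd or $q=2$, and exactly the even permutations
otherwise. Here the Jung--van der Kulk theorem replaces the minimal model
program, and we obtain the following result (see Theorem \ref{thm_affine}).

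\begin{thm}
Every permutation of $\F_q^2$ induced by a polynomial automorphism is induced by
one of degree at most $q^{Cq}$. Almost all of these permutations require degree
at least $q^{(2-o(1))q}$.
\end{thm}

\subsection{Plan of the paper}
In \S\ref{section_prelim}, we fix conventions and record elementary estimates. In
\S\ref{section_mmp}, we construct the sequence of minimal models attached to a
Cremona transformation. In \S\ref{section_key}, we use it to prove Theorem
\ref{thm_intro_count}. In \S\ref{section_construction}, which is independent of
\S\ref{section_mmp} and \S\ref{section_key}, we construct transformations with a
prescribed action on rational points. We deduce Theorem \ref{thm_intro} in
\S\ref{section_main}, and we treat polynomial automorphisms in
\S\ref{section_affine}.

\section{Birational maps over finite fields}\label{section_prelim}

We review bijective maps in \S\ref{section_bij} and an intersection inequality in
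\S\ref{section_hodge}. In \S\ref{section_counting}, we count three families of
plane Cremona transformations. Throughout the paper, $O(1)$ denotes a quantity
bounded by an absolute constant, independent of $q$ and of the transformation
under consideration.

\subsection{Bijective maps}\label{section_bij}
All surfaces are smooth, projective and geometrically rational. We write $\bar X$
for the base change of a surface $X$ to an algebraic closure $\bar k$, and
$\Sigma_e$ for the Hirzebruch surface of index $e$.

\begin{defn}
A birational map $\gamma\colon Y\dto Y'$ of surfaces over $k$ is \emph{bijective}
if $\gamma$ is defined at every point of $Y(k)$ and $\gamma^{-1}$ is defined at
every point of $Y'(k)$.
\end{defn}

Such a map is a local isomorphism at every rational point, and it induces a
bijection $Y(k)\to Y'(k)$. A composition of bijective maps is bijective.

By Weil's formula \cite[\S27]{Man}, we have $|X(k)|=q^2+aq+1$, where $a$ is the
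trace of Frobenius on $\operatorname{Pic}(\bar X)$. In particular,
\begin{equation}\label{eq_weil}
|X(k)|\geq q^2-(10-K_X^2)\,q+1\,.
\end{equation}

\subsection{An intersection inequality}\label{section_hodge}
Let $M$ be a nef class with $M^2>0$ on a surface over $\bar k$. The \emph{positive
cone} is the set of real classes $A$ with $A^2\geq0$ and $A\cdot M\geq0$. It does
not depend on $M$, and it contains the nef classes.

\begin{lem}\label{lem_hodge}
If $A$ and $B$ lie in the positive cone, then
\begin{equation}
0\leq A\cdot B\leq \frac{2\,(A\cdot M)(B\cdot M)}{M^2}\,.
\end{equation}
If moreover $A\cdot B=0$, then $A$ and $B$ are proportional.
\end{lem}

\begin{proof}
Write $A=aM+A'$ and $B=bM+B'$ with $A',B'\in M^\perp$ and $a,b\geq0$. The
intersection form is negative definite on $M^\perp$, and we have
$|A'^2|\leq a^2M^2$ and $|B'^2|\leq b^2M^2$. The Cauchy--Schwarz inequality gives
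$|A'\cdot B'|\leq abM^2$, which proves both inequalities. The last statement
follows from the equality case.
\end{proof}

\subsection{Counting Cremona transformations}\label{section_counting}
Base points are counted over $\bar k$, and they include infinitely near points.
Their number is subadditive under composition. Indeed, a base point of $g\circ h$
which is not a base point of $h$ is sent by $h$ to a base point of $g$, and this
assignment is injective.

\begin{lem}\label{lem_cremona_count}
Let $k'$ be an extension of $k$ of degree $O(1)$, and let $D\geq1$. Among the
birational transformations of $\PP^2_{k'}$, there are at most
\begin{itemize}
\item[(i)] $q^{O(1)}$ of degree $O(1)$,
\item[(ii)] $(qD)^{O(1)}$ of degree at most $D$ with $O(1)$ base points,
\item[(iii)] $q^{O(D)}$ of degree at most $D$ which preserve the pencil of lines
$x=\mathrm{const}$, where $(x,y)$ are the standard affine coordinates.
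\end{itemize}
\end{lem}

\begin{proof}
For (i), we count coefficients. For (ii), recall that the net defining a Cremona
transformation is the complete linear system with the given degree, base points
and multiplicities. The base points are permuted by the Galois group, so each of
them is defined over an extension of $k'$ of degree $O(1)$. Hence there are
$q^{O(1)}$ choices for the base points, $D^{O(1)}$ for the degree and the
multiplicities, and $q^{O(1)}$ for a basis of the net. For (iii), the
transformation has the form
\begin{equation}
(x,y)\longmapsto\left(\alpha(x),\frac{a(x)y+b(x)}{c(x)y+e(x)}\right),
\end{equation}
where $\alpha\in\PGL_2(k')$ and $a,b,c,e\in k'[x]$ have degree at most $D$.
\end{proof}

\begin{lem}\label{lem_numerical}
Fix $a,C\geq1$. For $q$ large, there is $\eta=O(\log\log q/\log q)$, with implied
constant depending only on $a$ and $C$, such that for every integer $\ell\geq1$,
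\begin{equation}
q^C\left(2^{C\ell}+\min\big(q^{C2^\ell},q^{aq}\big)\right)\leq 2^{(a+\eta)q\ell}\,.
\end{equation}
\end{lem}

\begin{proof}
If $2^\ell\leq q/(C\log_2q)$, the minimum is at most $2^q\leq 2^{aq\ell}$.
Otherwise, we have $\ell\geq\log_2q-\log_2(C\log_2q)$, and so
$q^{aq}\leq 2^{(a+O(\log\log q/\log q))q\ell}$. The quantities $q^C$ and
$2^{C\ell}$ are $2^{O(\ell\log q)}$, and are absorbed by $\eta$.
\end{proof}

\section{Minimal models along a segment}\label{section_mmp}

In \S\ref{section_model}, we attach a minimal model and a number $\mu$ to an
ample class. In \S\ref{section_segment}, we apply this construction to a sequence
of classes on the resolution of a Cremona transformation. In
\S\ref{section_thin}, we describe what happens when $\mu$ is very small or very
large.

\subsection{The model attached to an ample class}\label{section_model}
Let $\pi\colon S\to X$ be a birational morphism of surfaces over $k$. Over
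$\bar k$, it is a sequence of blow-ups of points. We denote by $E_i$ the total
transforms on $\bar S$ of the exceptional curves. For a class $M$ on $S$, we put
$M_X=\pi_*M$ and we define the multiplicities $m_i$ by
\begin{equation}
M=\pi^*M_X-\sum_i m_iE_i\,.
\end{equation}
The following lemma is the minimal model program with scaling.

\begin{lem}\label{lem_mmp}
Let $M$ be an ample $\Q$-divisor on $S$, and let $\mu>0$ be the largest number
such that $M+\mu K_S$ is pseudo-effective. There is a birational morphism
$\pi\colon S\to X$ over $k$, with $0<m_i\leq\mu$ for all $i$, such that one of
the following holds.
\begin{itemize}
\item[(i)] $X$ is a del Pezzo surface and $M_X\equiv-\mu K_X$.
\item[(ii)] $X$ is a conic bundle over $\PP^1_k$ with fiber class $F$, and
$M_X\equiv-\mu K_X+\nu F$ for some $\nu\geq0$.
\end{itemize}
Moreover, $\pi$ is a sequence of contractions along which the multiplicities
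$m_i$ do not decrease.
\end{lem}

\begin{proof}
We use the cone and contraction theorems for surfaces over a perfect field
\cite{Mo}, \cite[III.1--III.2]{Ko}. The contraction of a $K$-negative extremal
ray is either the blow-down of a Galois orbit of disjoint $(-1)$-curves, or a
conic bundle of relative Picard rank one, or the map to a point from a del Pezzo
surface of Picard rank one. Here the base of a conic bundle is $\PP^1_k$, because
it has genus $0$ and $k$ is finite.

Starting with $Y=S$, let $x_Y>0$ be the largest number such that $M_Y+x_YK_Y$ is
nef. As $M_Y$ is ample, the cone theorem gives a $K_Y$-negative extremal ray on
which this class vanishes. If its contraction $Y\to Y'$ is birational, the
contracted curves have multiplicity $x_Y$. The class $M_{Y'}$ is ample and
$M_{Y'}+x_YK_{Y'}$ is nef, so $x_{Y'}\geq x_Y$. After finitely many steps, we
obtain (i) or (ii) with $x_X$ in place of $\mu$.

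It remains to show that $x_X=\mu$. The class
\begin{equation}
M+x_XK_S=\pi^*(M_X+x_XK_X)+\sum_i(x_X-m_i)E_i
\end{equation}
is pseudo-effective. For $x>x_X$, the class $M+xK_S$ has negative intersection
with the nef class $-\pi^*K_X$ in case (i), and with the nef class $\pi^*F$ in
case (ii).
\end{proof}

We put $\nu=0$ in case (i), and we write $c=-K_S\cdot M$. Then
\begin{equation}\label{eq_noether}
c=\mu K_X^2+2\nu-\sum_im_i\,,\qquad M^2=\mu^2K_X^2+4\mu\nu-\sum_im_i^2\,.
\end{equation}
Eliminating $K_X^2$, we obtain
\begin{equation}\label{eq_basic}
M^2=\mu c+2\mu\nu+\sum_im_i(\mu-m_i)\,.
\end{equation}
If $c>0$, every term on the right-hand side of \eqref{eq_basic} is nonnegative.

\subsection{The segment attached to a Cremona transformation}\label{section_segment}
Let $f$ be a bijective transformation of $\PP^2_k$ of degree $d$. Let
$\pi_0,\pi_1\colon S\to\PP^2$ be its minimal resolution, with
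$f=\pi_1\circ\pi_0^{-1}$. The maps $\pi_0$ and $\pi_1$ are bijective, and so
\begin{equation}\label{eq_points_S}
|S(k)|=q^2+q+1\,.
\end{equation}
Let $H_j$ be the pullback of a line by $\pi_j$. We have $H_j^2=1$,
$K_S\cdot H_j=-3$ and $H_0\cdot H_1=d$.

Let $T$ be the integer such that $2^{T-1}<d\leq2^T$. We fix an ample divisor $A$
on $S$ and a small rational number $\epsilon>0$. For $t\in\{0,\dots,T\}$, which
we call a \emph{time}, we define the ample class
\begin{equation}
M_t=2^{-t}H_0+2^{t-T}H_1+\epsilon A\,.
\end{equation}
If $\epsilon$ is small enough, then for every $t$,
\begin{equation}\label{eq_M}
1\leq M_t^2\leq5\,,\qquad -K_S\cdot M_t>0\,,\qquad
M_0\cdot H_0\leq3\,,\qquad M_T\cdot H_1\leq3\,.
\end{equation}
Moreover, for all times $s$ and $t$,
\begin{equation}\label{eq_lipschitz}
2^{|s-t|}M_t-M_s\ \text{ is nef}\,.
\end{equation}

We apply Lemma \ref{lem_mmp} to $M_t$. It gives a number $\mu_t$ and a morphism
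$S\to X_t$. By \eqref{eq_lipschitz} and the definition of $\mu_t$, we have
\begin{equation}\label{eq_mu_lipschitz}
\mu_t/2\leq\mu_{t+1}\leq2\mu_t\,.
\end{equation}

\begin{defn}
A time $t$ is \emph{thick} if $1/10\leq\mu_t\leq50$.
\end{defn}

The times $0$ and $T$ are thick. Indeed, $M_0-H_0$ is nef and $3H_0+K_S$ is
effective, so $\mu_0\geq1/3$. The inequality $(M_0+\mu_0K_S)\cdot H_0\geq0$ gives
$\mu_0\leq1$. The same argument applies to $\mu_T$.

\subsection{Small and large values of $\mu_t$}\label{section_thin}

\begin{lem}\label{lem_conic}
If $\mu_t,\mu_{t+1}\leq1/5$, then $X_t$ and $X_{t+1}$ are in case (ii) of Lemma
\ref{lem_mmp}, and they induce the same fibration $S\to\PP^1$, up to an
automorphism of $\PP^1_k$.
\end{lem}

\begin{proof}
In case (i), we would have $M_t^2\leq9\mu_t^2<1$ by \eqref{eq_noether}, contrary
to \eqref{eq_M}. The same holds at time $t+1$. Let $F_t$ and $F_{t+1}$ be the
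fiber classes on $S$. We have $M_t\cdot F_t=2\mu_t\leq2/5$, and
$M_t\cdot F_{t+1}\leq4/5$ by \eqref{eq_lipschitz}. By Lemma \ref{lem_hodge}, the
integer $F_t\cdot F_{t+1}$ lies between $0$ and $16/25$. It is therefore zero, and
the two classes are proportional. They are equal because both have intersection
$-2$ with $K_S$.
\end{proof}

\begin{lem}\label{lem_halphen}
If $\mu_t\geq25$, then $S\to X_t$ factors through a surface $W_t$ obtained from
$X_t$ by blowing up at most $9$ geometric points. These surfaces can be chosen so
that, whenever $\mu_t,\mu_{t+1}\geq25$, the induced map $W_t\dto W_{t+1}$ is an
isomorphism.
\end{lem}

\begin{proof}
We use the notation of \S\ref{section_model} for $M=M_t$. Since
$m_i(\mu-m_i)\geq\frac{\mu}{2}\min(m_i,\mu-m_i)$, it follows from
\eqref{eq_basic} and \eqref{eq_M} that
\begin{equation}\label{eq_small}
c+2\nu+\sum_i\min(m_i,\mu-m_i)\leq10/\mu\leq2/5\,.
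\end{equation}
Let $B$ be the set of indices $i$ with $m_i>\mu/2$. By the last statement of
Lemma \ref{lem_mmp}, there is an intermediate surface $W_t$ obtained from $X_t$
by blowing up exactly the points indexed by $B$. By \eqref{eq_noether} and
\eqref{eq_small}, we have $\mu\,\big|K_{X_t}^2-|B|\big|\leq2/5$. Hence
$|B|=K_{X_t}^2\leq9$ and $K_{W_t}^2=0$.

Let $N_t$ be the pullback of $-K_{W_t}$ to $S$. Then $N_t^2=0$ and
\begin{equation}
0<M_t\cdot N_t=c+\sum_{i\notin B}m_i\leq2/5\,.
\end{equation}
In particular, $N_t$ lies in the positive cone. It is primitive in
$\operatorname{Pic}(\bar S)$, because $\bar W_t$ contains a $(-1)$-curve.

Assume that also $\mu_{t+1}\geq25$. By \eqref{eq_lipschitz} and Lemma
\ref{lem_hodge}, we have $M_t\cdot N_{t+1}\leq4/5$, and then
$0\leq N_t\cdot N_{t+1}\leq16/25$. Thus $N_t$ and $N_{t+1}$ are proportional, and
so they are equal. The class $K_S+N_t$ is represented by the effective divisor
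$\sum_{i\notin B}E_i$, whose support is the exceptional locus of $S\to W_t$. An
effective exceptional divisor is the only effective divisor in its class.
Therefore $S\to W_t$ and $S\to W_{t+1}$ contract the same curves.
\end{proof}

\section{The key estimate}\label{section_key}

In this section, we prove Theorem \ref{thm_count}, which bounds the number of
permutations induced in a given degree. In \S\ref{section_frames}, we show that
the models at thick times can be replaced by surfaces from a short list. In
\S\ref{section_transitions}, we count the bijections between two successive
surfaces of this list, and we conclude in \S\ref{section_count}.

\subsection{Frames}\label{section_frames}
Let $k'$ be the extension of $k$ of degree $1016!$. The Galois group of $k'$ acts
trivially on every Galois set over $k$ with at most $1016$ elements.

\begin{defn}
A \emph{frame} is a pair $(Y,\psi)$, where $Y$ is a surface over $k$ and
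$\psi\colon Y_{k'}\dto\PP^2_{k'}$ is a birational map.
\end{defn}

Given a frame and a birational morphism $S\to Y$, we obtain a birational map
$\bar S\dto\PP^2$. The pullback of a line is a nef class on any resolution of this
map, which we call the \emph{line class}. Intersection numbers with line classes
are computed on a common resolution.

\begin{prop}\label{prop_frames}
There is a set $\cF$ of $q^{O(1)}$ frames, depending only on $k$, with the
following property. For every $f$ and every thick time $t$, the morphism
$S\to X_t$ factors through a surface $Y_t$, with $(Y_t,\psi_t)\in\cF$, such that:
\begin{itemize}
\item[(i)] $S\to Y_t$ is bijective, and $\bar Y_t$ has Picard rank $O(1)$;
\item[(ii)] the line class $L_t$ satisfies $M_t\cdot L_t=O(1)$;
\item[(iii)] the induced map $\bar X_t\dto\PP^2$ and its inverse have $O(1)$ base
points;
\item[(iv)] in case (ii) of Lemma \ref{lem_mmp}, this map sends the conic bundle
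structure to the pencil $x=\mathrm{const}$.
\end{itemize}
\end{prop}

\begin{proof}
We drop the index $t$. As $\mu\geq1/10$, it follows from \eqref{eq_basic} that
$\nu\leq25$ and $\nu/\mu\leq250$. By \eqref{eq_noether}, we have
$K_X^2\geq-2\nu/\mu\geq-500$.

We first construct $Y$. Start with $Y=X$. As long as the map $Y\dto S$ has a
rational point of indeterminacy, blow up this point. The new surface is still
dominated by $S$, and it has $q$ more rational points. When the process stops,
$S\to Y$ is bijective. By \eqref{eq_weil} and \eqref{eq_points_S}, there were at
most $511$ steps. This proves (i).

We next construct $\psi$. A del Pezzo surface has at most $240$ geometric
$(-1)$-curves, and the singular fibers of a conic bundle have
$2(8-K_X^2)\leq1016$ geometric components. All these curves are defined over
$k'$, and so are the two rulings if $\bar X=\PP^1\times\PP^1$. We can therefore
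contract $X_{k'}$ onto a form $Z$ of $\PP^2$ or of a ruled surface $\Sigma_e$. In
the conic bundle case, we contract one component of each singular fiber. These
forms are trivial by Lang's theorem, because the automorphism groups of $\PP^2$
and of the ruled surface $\Sigma_e$ are connected.

In the del Pezzo case, we take $Z=\PP^2$ or $Z=\Sigma_0$. In the conic bundle
case, $\bar X$ contains a section $\Gamma$ with $\Gamma^2\leq-e$, and
\begin{equation}
0\leq M_X\cdot\Gamma=\mu(\Gamma^2+2)+\nu\,.
\end{equation}
Hence $e\leq252$, and $Z$ belongs to a fixed finite list. For each $Z$ in this
list, we fix a toric birational map $Z\dto\PP^2$, independent of the field, which
sends the ruling of $\Sigma_e$ to the pencil $x=\mathrm{const}$. We let $\psi$ be
the composition $Y_{k'}\to X_{k'}\to Z\dto\PP^2$. Then (iii) and (iv) hold.

The classes $M$ and $L$ are nef, so their multiplicities over $Z$ are
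nonnegative. It follows that $M\cdot L\leq M_Z\cdot L_Z$. Here
$M_Z\equiv-\mu K_Z+\nu F$ with $\mu\leq50$ and $\nu\leq25$, and $L_Z$ depends only
on $Z$. This proves (ii).

Finally, we count the frames obtained in this way, up to isomorphism. The surface
$Y_{k'}$ is obtained from $Z$ by $O(1)$ blow-ups of $k'$-points, so there are
$q^{O(1)}$ possibilities for $(Y_{k'},\psi)$. By Galois descent, $Y$ is then
determined by the semilinear action of Frobenius on $Y_{k'}$. This action is
determined by the Cremona transformation $\psi'\circ\psi^{-1}$, where $\psi'$ is
the Frobenius conjugate of $\psi$. Its degree is $L\cdot L'$, where $L'$ is the
conjugate of $L$. As $M$ is defined over $k$, we have $M\cdot L'=M\cdot L=O(1)$.
By Lemma \ref{lem_hodge}, the degree is $O(1)$, and we conclude by Lemma
\ref{lem_cremona_count}(i).
\end{proof}

\subsection{Transitions}\label{section_transitions}
Let $s<t$ be two consecutive thick times, that is, there is no thick time
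strictly between them. The map $\gamma\colon Y_s\dto Y_t$ induced by $S$ is
bijective. We call it a \emph{transition of length} $t-s$.

\begin{prop}\label{prop_transition}
Fix two frames in $\cF$ and an integer $\ell\geq1$. As $f$ varies, the
transitions of length $\ell$ from the first frame to the second induce at most
\begin{equation}
q^{O(1)}\left(2^{O(\ell)}+\min\big(q^{O(2^\ell)},q^{3q}\big)\right)
\end{equation}
bijections on rational points.
\end{prop}

\begin{proof}
A transition $\gamma\colon Y_s\dto Y_t$ is determined by the Cremona
transformation $g=\psi_t\circ\gamma\circ\psi_s^{-1}$, which is defined over $k'$.
By Lemma \ref{lem_hodge}, \eqref{eq_M}, \eqref{eq_lipschitz} and Proposition
\ref{prop_frames}(ii), we have
\begin{equation}\label{eq_degree_g}
\deg g=L_s\cdot L_t\leq2\,(M_s\cdot L_s)(M_s\cdot L_t)=O(2^\ell)\,.
\end{equation}
If $\ell=1$, there are $q^{O(1)}$ possibilities for $g$. Assume that $\ell\geq2$.
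By \eqref{eq_mu_lipschitz}, the numbers $\mu_{s+1},\dots,\mu_{t-1}$ are either all
greater than $50$ or all smaller than $1/10$.

In the first case, $\mu_s,\dots,\mu_t$ are all at least $25$. By Lemma
\ref{lem_halphen}, a single surface $W$ is obtained from each of $X_s$ and $X_t$
by blowing up at most $9$ geometric points. By Proposition
\ref{prop_frames}(iii), the transformation $g$ has $O(1)$ base points. By
\eqref{eq_degree_g} and Lemma \ref{lem_cremona_count}(ii), there are at most
$q^{O(1)}2^{O(\ell)}$ possibilities for $g$.

In the second case, $\mu_s,\dots,\mu_t$ are all at most $1/5$. By Lemma
\ref{lem_conic}, the fibrations $p_s\colon Y_s\to\PP^1_k$ and
$p_t\colon Y_t\to\PP^1_k$ satisfy $p_t\circ\gamma=\alpha\circ p_s$ for some
$\alpha\in\PGL_2(k)$. By Proposition \ref{prop_frames}(iv), these fibrations are
determined by the frames up to automorphisms of the base, so we may regard them
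as fixed. Moreover, $g$ preserves the pencil $x=\mathrm{const}$. By
\eqref{eq_degree_g} and Lemma \ref{lem_cremona_count}(iii), there are at most
$q^{O(2^\ell)}$ possibilities for $g$.

It remains to show that, in the second case, there are at most $q^{3q+O(1)}$
possibilities for the bijection $Y_s(k)\to Y_t(k)$. Call \emph{rational
component} a geometric component of a fiber which is defined over $k$. It is
isomorphic to $\PP^1_k$ and it lies over a point of $\PP^1(k)$. By Proposition
\ref{prop_frames}(i), the reducible geometric fibers of $p_s$ and $p_t$ have
$O(1)$ components in total. In particular, $Y_s$ has at most $q+O(1)$ rational
components.

As $\gamma$ is a local isomorphism at rational points, it does not contract any
rational component $\Gamma$ of $Y_s$. Hence it restricts to a $k$-isomorphism from
$\Gamma$ onto a rational component $\Gamma'$ of $Y_t$. There are at most $q^3$
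choices for $\alpha$. Given $\alpha$, the curve $\Gamma'$ is determined unless it
lies in a reducible fiber, so there are $O(1)$ choices for the whole assignment
$\Gamma\mapsto\Gamma'$. For each $\Gamma$, there are at most $q^3$ isomorphisms
$\Gamma\to\Gamma'$. Finally, a rational point which lies on no rational component
lies on two conjugate components of a fiber. There are $O(1)$ such points, and
$q^{O(1)}$ choices for their images. The product of these numbers is at most
$q^{3q+O(1)}$.
\end{proof}

\subsection{Counting permutations}\label{section_count}
We denote by $P_q(d)$ the number of $\sigma\in G_q$ such that
$\deg(\sigma)\leq d$.

\begin{thm}\label{thm_count}
For $q$ large, there is $\eta_q=O(\log\log q/\log q)$ such that, for every
$d\geq1$,
\begin{equation}\label{eq_count}
P_q(d)\leq(2d)^{(3+\eta_q)q}\,.
\end{equation}
\end{thm}

\begin{proof}
Let $f$ be a bijective transformation of degree at most $d$. The associated
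integer $T$ satisfies $2^T<2d$. Let $0=t_0<\dots<t_r=T$ be the thick times. Then
$f$ is the composition of the bijective maps
\begin{equation}
\PP^2\dto Y_{t_0}\dto Y_{t_1}\dto\cdots\dto Y_{t_r}\dto\PP^2\,.
\end{equation}
Read in the frames, the first and last maps are Cremona transformations of
degrees $H_0\cdot L_0$ and $L_T\cdot H_1$. These degrees are $O(1)$, by Lemma
\ref{lem_hodge}, \eqref{eq_M} and Proposition \ref{prop_frames}(ii). Thus there
are $q^{O(1)}$ choices for the first frame and for these two transformations.

For a given $T$, there are at most $2^T$ choices for the set of thick times.
Given the frame at time $t_{j-1}$, Proposition \ref{prop_transition} and Lemma
\ref{lem_numerical} leave at most $2^{(3+\eta)q(t_j-t_{j-1})}$ choices for the
frame at time $t_j$ together with the bijection
$Y_{t_{j-1}}(k)\to Y_{t_j}(k)$. Therefore
\begin{equation}
P_q(d)\leq q^{O(1)}\sum_{T\geq0,\ 2^T<2d}2^T\,2^{(3+\eta)qT}
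\leq q^{O(1)}(2d)^{(3+\eta)q+1}\,.
\end{equation}
Since $2d\geq2$, we have $q^{O(1)}\leq(2d)^{O(\log q)}$, and \eqref{eq_count}
follows.
\end{proof}

\section{Construction of permutations}\label{section_construction}

In \S\ref{section_moves}, we construct bijective transformations of degree $O(q)$
which act independently on concentric circles. In \S\ref{section_transport}, we
use them to move many points simultaneously, and in \S\ref{section_cycles} to
produce many disjoint $3$-cycles. We assume in this section that $q\geq200$.

\subsection{Circles and moves}\label{section_moves}
We view $\PP^2$ as the space of lines in the $k$-vector space $\F_{q^2}\oplus k$,
with coordinates $(z,w)$. Then $\PP^2(k)$ is the union of the affine plane
$\F_{q^2}$, given by $w=1$, and of the line at infinity. Let $\Nm$ and $\Tr$ be
the norm and the trace from $\F_{q^2}$ to $k$. For $o\in\F_{q^2}$ and
$\rho\in k^*$, the \emph{circle} of center $o$ and radius $\rho$ is the set
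\begin{equation}
\Gamma_{o,\rho}=\{z\in\F_{q^2}\mid\Nm(z-o)=\rho\}\,.
\end{equation}
It is the set of the $q+1$ rational points of a smooth conic.

Let $Q$ be a quadratic form on $\F_{q^2}\oplus k$, with polar form
$B(p,v)=Q(p+v)-Q(p)-Q(v)$. For a vector $v$, we define a linear map by
\begin{equation}
R_{Q,v}(p)=Q(v)\,p-B(p,v)\,v\,.
\end{equation}
In every characteristic, we have $R_{Q,v}^2=Q(v)^2\,\mathrm{id}$ and
$Q\circ R_{Q,v}=Q(v)^2\,Q$. If the conic $Q=0$ is smooth and $Q(v)\neq0$, we call
the induced automorphism of the conic the \emph{reflection} with center $v$. It
fixes a point $a$ if $v$ lies on the tangent line at $a$. Otherwise, it sends $a$
to the second point of the conic on the line $(av)$.

\begin{lem}\label{lem_reflections}
Let $\Gamma$ be a circle.
\begin{itemize}
\item[(i)] If $a,a',b\in\Gamma$ are distinct, some product of two reflections
sends $a$ to $a'$ and fixes $b$.
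\item[(ii)] Some product of two reflections is a $(q+1)$-cycle on $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), we first apply the reflection centered at the intersection of the
tangents at $a$ and $b$. We then apply the reflection centered at the
intersection of the tangent at $b$ with the line $(aa')$. Neither center lies on
the conic. For (ii), we may assume that $\Gamma$ has center $0$. The reflection
centered at a point $(v,0)$ is $z\mapsto-v^{1-q}z^q$. The products of two such
reflections are all the maps $z\mapsto uz$ with $\Nm(u)=1$. We take $u$ of order
$q+1$.
\end{proof}

\begin{defn}
A \emph{move} with center $o\in\F_{q^2}$ is a permutation of $\PP^2(k)$ which
fixes $o$ and the points at infinity, and which acts on each circle of center $o$
by a product of two reflections. The reflections may depend arbitrarily on the
circle.
\end{defn}

The inverse of a move is a move, and a move may act trivially on any set of
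circles.

\begin{lem}\label{lem_move}
Every move is induced by a bijective transformation of degree at most $8q+5$.
\end{lem}

\begin{proof}
After a translation, we may assume that $o=0$. For
$\lambda=(\lambda_0,\lambda_1)$, let $Q_\lambda=\lambda_0\Nm(z)-\lambda_1w^2$. The
point $p=(z,w)$ lies on the conic $Q_{\lambda(p)}=0$, where
$\lambda(p)=(w^2,\Nm(z))$. If $p$ is rational, then $\lambda(p)\neq0$.

For each of the $q+1$ points of $\PP^1(k)$, we choose a representative $\lambda$
and two rational vectors on which $Q_\lambda$ does not vanish. If the conic is a
circle, we take the centers of the two prescribed reflections. For the two
degenerate conics, we take two equal vectors. By Lagrange interpolation, these
vectors are the values of two triples $v(\lambda)$ and $v'(\lambda)$ of binary
forms of degree $q$. We define
\begin{equation}
g(p)=R_{Q_\lambda,v(\lambda)}\circ R_{Q_\lambda,v'(\lambda)}(p)\,,
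\qquad\text{where }\lambda=\lambda(p)\,.
\end{equation}
This expression is homogeneous of degree $2(4q+2)+1=8q+5$ in $p$. The map $g$
preserves the general conic of the pencil, and exchanging $v$ and $v'$ gives its
inverse. At a rational point $p$, both linear maps are invertible. Hence $g$ and
$g^{-1}$ are defined at $p$, and $g$ induces the given move.
\end{proof}

For $q$ odd, every automorphism of a smooth conic is a product of two
reflections, by the Cartan--Dieudonn\'e theorem. Lemma \ref{lem_move} then gives
$P_q(8q+5)\geq(q^3-q)^{q-1}$. This shows that the constant $3$ in
\eqref{eq_count} cannot be lowered.

\subsection{Moving many points at once}\label{section_transport}

\begin{lem}\label{lem_common}
For all $\rho,\rho'\in k^*$, at least $q/5$ circles of center $1$ meet both
$\Gamma_{0,\rho}$ and $\Gamma_{0,\rho'}$.
\end{lem}

\begin{proof}
On $\Gamma_{0,\rho}$, we have $\Nm(z-1)=\rho+1-\Tr(z)$. This defines a function
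$\varphi_\rho$ of degree $2$ on the conic, finite at all rational points. If
$\rho=\rho'$, it takes at least $(q+1)/2-1$ nonzero values on $\Gamma_{0,\rho}$,
and we are done.

Assume that $\rho\neq\rho'$. The equation $\varphi_\rho=\varphi_{\rho'}$ defines
a curve $D$ of bidegree $(2,2)$ in the product of the two conics, and $D$
contains no fiber of either projection. Over $\bar k$, the function $z$ is a
coordinate on the conic, and $\varphi_\rho=\rho+1-z-\rho/z$. If $D$ were not
geometrically integral, it would contain the graph of an isomorphism between the
conics. This isomorphism would preserve the poles $\{0,\infty\}$, so it would have
the form $z'=\beta z^{\pm1}$. Comparing constant terms would give $\rho=\rho'$.

Thus $D$ is geometrically integral of arithmetic genus $1$. It has at least
$q+1-2\sqrt q$ rational points: this is Hasse's bound if $D$ is smooth, and a
singular $D$ has at least $q$ rational points. Each common value of
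$\varphi_\rho$ and $\varphi_{\rho'}$ accounts for at most $4$ points. The number
of nonzero common values is therefore at least $(q+1-2\sqrt q)/4-1\geq q/5$.
\end{proof}

We say that a family of points is \emph{separated} if its members lie on pairwise
distinct circles of center $0$.

\begin{lem}\label{lem_transport}
Let $(a_i)$ and $(b_i)$ be two separated families, indexed by the same set of at
most $q/5$ elements. Then some product of three moves sends $a_i$ to $b_i$ for
every $i$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_common}, we can successively choose pairwise distinct circles
$\Gamma_i$ of center $1$ with the following property: $\Gamma_i$ contains a point
$a_i'$ with $\Nm(a_i')=\Nm(a_i)$ and a point $b_i'$ with $\Nm(b_i')=\Nm(b_i)$. By
Lemma \ref{lem_reflections}(i), a move with center $0$ sends every $a_i$ to
$a_i'$, a move with center $1$ sends every $a_i'$ to $b_i'$, and a move with
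center $0$ sends every $b_i'$ to $b_i$.
\end{proof}

\subsection{Disjoint $3$-cycles}\label{section_cycles}

\begin{lem}\label{lem_gadget}
For every $m\leq q/50$, there are disjoint $3$-cycles $\tau_1,\dots,\tau_m$ such
that $\prod_{i\in I}\tau_i$ is a product of four moves for every
$I\subset\{1,\dots,m\}$.
\end{lem}

\begin{proof}
Let $\Gamma=\Gamma_{1,1}$. By Lemma \ref{lem_reflections}(ii), there is a move
$\theta$ which has no fixed point on $\Gamma$ and fixes all the other points. A
circle of center $0$ meets $\Gamma$ in at most two points. We choose a separated
family $a_1,\dots,a_m$ in $\Gamma\setminus\{0\}$ such that the $2m$ points $a_i$
and $\theta(a_i)$ are distinct. This is possible because each choice excludes at
most four points of $\Gamma$. For each $i$, we choose $a_i'\notin\Gamma$ with
$\Nm(a_i')=\Nm(a_i)$.

By Lemma \ref{lem_reflections}(i), there is a move $u$ with center $0$ which
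sends $a_i$ to $a_i'$ for $i\in I$ and fixes all the other points of $\Gamma$. It
agrees on $\Gamma$ with the involution $\iota=\prod_{i\in I}(a_i\ a_i')$. As
$\theta$ is supported on $\Gamma$, we have $u\theta u^{-1}=\iota\theta\iota$, and
so
\begin{equation}
u\theta u^{-1}\theta^{-1}=\iota\,(\theta\iota\theta^{-1})
=\prod_{i\in I}(a_i\ a_i')(\theta(a_i)\ a_i')\,.
\end{equation}
The permutations $\tau_i=(a_i\ a_i')(\theta(a_i)\ a_i')$ are disjoint $3$-cycles.
\end{proof}

\begin{lem}\label{lem_batch}
Let $\sigma_1,\dots,\sigma_m$ be disjoint $3$-cycles of $\PP^2(k)$, with
$m\leq q/50$. There is a subset $I\subset\{1,\dots,m\}$ with $|I|\geq m/2$ such
that $\prod_{i\in I}\sigma_i$ is a product of ten moves and of elements of
$\PGL_3(k)$.
\end{lem}

\begin{proof}
Apply a uniformly random $h\in\PGL_3(k)$ to the $3m$ points moved by the
$\sigma_i$. Call an index $i$ \emph{bad} if the image of one of its three points
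lies on no circle of center $0$, or lies on the same circle of center $0$ as the
image of another of the $3m$ points. The group $\PGL_3(k)$ is $2$-transitive. A
given point is therefore sent outside these circles with probability at most
$2/q$, and two given points are sent to the same circle with probability at most
$1/q$. Hence $i$ is bad with probability at most $3(2+3m)/q<1/4$. We fix an $h$
with at most $m/4$ bad indices. In the same way, we fix an $h'$ with at most
$m/4$ bad indices for the cycles $\tau_i$ of Lemma \ref{lem_gadget}.

Let $I$ be the set of indices which are bad for neither $h$ nor $h'$. By Lemma
\ref{lem_transport}, there is a product $g$ of three moves which conjugates
$h'\tau_ih'^{-1}$ to $h\sigma_ih^{-1}$ for every $i\in I$. Then $h^{-1}gh'$
conjugates $\prod_{i\in I}\tau_i$ to $\prod_{i\in I}\sigma_i$, and we conclude by
Lemma \ref{lem_gadget}.
\end{proof}

\begin{prop}\label{prop_upper}
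Let $\sigma$ be a permutation of $\PP^2(k)$ which moves at most $s$ points.
Assume that $\sigma$ is even or that $q$ is odd. Then $\sigma\in G_q$ and
\begin{equation}
\deg(\sigma)\leq q^{O(s/q+\log q)}\,.
\end{equation}
\end{prop}

\begin{proof}
The degree is submultiplicative. By Lemma \ref{lem_move}, it is enough to write
$\sigma$ as a product of $O(s/q+\log q)$ moves and of linear transformations.

Assume first that $\sigma$ is a product of disjoint $3$-cycles. We apply Lemma
\ref{lem_batch} repeatedly. As long as at least $\lfloor q/50\rfloor$ cycles
remain, each application removes at least $\frac12\lfloor q/50\rfloor$ of them.
After that, each application removes at least half of the remaining cycles. Thus
$O(s/q+\log q)$ applications are enough.

Assume next that $\sigma$ is even. Write $\sigma=\alpha\beta$, where $\alpha$ and
$\beta$ are products of disjoint transpositions in the support of $\sigma$. If
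both are odd, we remove one transposition from each. The product of these two
transpositions is a product of at most two $3$-cycles. By the identity
$(a\ b)(c\ d)=(a\ b\ c)(b\ c\ d)$, an even involution is a product of two
permutations consisting of disjoint $3$-cycles. Hence $\sigma$ is a product of at
most six permutations of the kind already treated, each moving at most $s$
points.

Finally, if $q$ is odd, a move consisting of a single $(q+1)$-cycle is an odd
permutation. Multiplying by it reduces the odd case to the even case, with
$s+q+1$ in place of $s$.
\end{proof}

\section{Main result: the degree of a permutation}\label{section_main}

We combine Theorem \ref{thm_count} and Proposition \ref{prop_upper}. The
following statement is the precise form of Theorem \ref{thm_intro}.

\begin{thm}\label{thm_main}
\begin{itemize}
\item[(i)] There is an absolute constant $C$ such that
$\deg(\sigma)\leq q^{Cq}$ for every prime power $q$ and every $\sigma\in G_q$.
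\item[(ii)] Let $0<\varepsilon<2/3$. For $q$ large enough, the proportion of
$\sigma\in G_q$ with $\deg(\sigma)\leq q^{(2/3-\varepsilon)q}$ is at most
$q^{-2\varepsilon q^2}$.
\end{itemize}
\end{thm}

\begin{proof}
If $q\geq4$ is even, every element of $G_q$ is even by \cite{GLU}. So for
$q\geq200$, Proposition \ref{prop_upper} applies to every $\sigma\in G_q$, with
$s=q^2+q+1$. For $q<200$, there are only finitely many permutations to consider.
This proves (i).

For (ii), Theorem \ref{thm_count} gives
$P_q(q^{(2/3-\varepsilon)q})\leq q^{(2-3\varepsilon+o(1))q^2}$. On the other hand,
$|G_q|\geq\frac12(q^2+q+1)!=q^{(2+o(1))q^2}$.
\end{proof}

The same two results give the dependence on the number of points moved.

\begin{cor}
There are absolute constants $c_1,c_2>0$ with the following property. If $q$ is
large and $q\log q\leq s\leq q^2+q+1$, the largest value $D$ of $\deg(\sigma)$,
among the $\sigma\in G_q$ moving at most $s$ points, satisfies
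\begin{equation}
q^{c_1s/q}\leq D\leq q^{c_2s/q}\,.
\end{equation}
\end{cor}

\begin{proof}
The upper bound is Proposition \ref{prop_upper}. A fixed set of $s$ points has
$s!/2\geq q^{s/2}$ even permutations. By Theorem \ref{thm_count}, we have
$q^{s/2}\leq(2D)^{4q}$, which gives the lower bound.
\end{proof}

\section{Application to polynomial automorphisms}\label{section_affine}

In this section, we adapt the arguments of \S\ref{section_count} and
\S\ref{section_construction} to the affine plane. Let $G_q'$ be the group of
permutations of $k^2$ induced by automorphisms of $\A^2_k$. For $\sigma\in G_q'$,
let $\deg'(\sigma)$ be the smallest degree of an automorphism inducing $\sigma$.

\begin{thm}\label{thm_affine}
There is an absolute constant $C$ such that $\deg'(\sigma)\leq q^{Cq}$ for every
$\sigma\in G_q'$. The number of $\sigma\in G_q'$ with $\deg'(\sigma)\leq d$ is at
most $(2d)^{(1+o(1))q}$ as $q\to\infty$, uniformly in $d$. In particular, for
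every $\varepsilon>0$, the proportion of $\sigma\in G_q'$ with
$\deg'(\sigma)\leq q^{(2-\varepsilon)q}$ tends to zero.
\end{thm}

\begin{proof}
By the Jung--van der Kulk theorem \cite{vdK} (see also \cite[\S2]{FM}), every
automorphism can be written as $f=a_0e_1a_1\cdots e_ra_r$, where the $a_j$ are
affine, $e_j(x,y)=(x,y+p_j(x))$ with $\deg p_j\geq2$, and
$\deg f=\prod_j\deg p_j$. Put $\ell_j=\lfloor\log_2\deg p_j\rfloor\geq1$. If
$\deg f\leq d$, then $\sum_j\ell_j\leq\log_2d$, and there are at most $d$ such
sequences $(\ell_j)$. The permutation induced by $e_j$ depends only on the
function $p_j\colon k\to k$. Given $\ell_j$, there are therefore at most
$q^6\min(q^{2^{\ell_j+1}},q^q)$ choices for the permutation induced by $e_ja_j$.
The counting statement follows from Lemma \ref{lem_numerical} with $a=1$. The
last statement follows because $|G_q'|\geq\frac12(q^2)!$ by \cite{Mau}.

For the upper bound, we may assume that $q\geq200$. We now call \emph{moves} the
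maps $(x,y+p(x))$ and $(x+p(y),y)$ with $\deg p<q$. They translate the vertical
lines, respectively the horizontal lines, independently of each other. In
\S\ref{section_transport} and \S\ref{section_cycles}, we replace the circles of
center $0$ by the vertical lines, the circles of center $1$ by the horizontal
lines, and $\PGL_3(k)$ by the affine group, which is also $2$-transitive. Each
vertical line meets each horizontal line in exactly one point, so Lemma
\ref{lem_common} becomes trivial. In Lemma \ref{lem_gadget}, we let $\theta$ be a
nonzero translation of one horizontal line, and $u$ a translation of the vertical
lines through the points $a_i$, $i\in I$. The proofs of Lemmas
\ref{lem_transport}--\ref{lem_batch} and of Proposition \ref{prop_upper} then show
that every even permutation is a product of $O(q)$ moves and of affine maps.

If $q$ is even, $G_q'$ contains no other permutation, by \cite{Mau}. If $q$ is
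odd and $\zeta$ generates $k^*$, the linear map $(x,y)\mapsto(\zeta x,y)$ is a
product of $q$ cycles of length $q-1$. It is an odd permutation, and multiplying
by it reduces the odd case to the even case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALNZ} S.~Asgarli, K.-W.~Lai, M.~Nakahara and S.~Zimmermann,
\emph{Bijective Cremona transformations of the plane}, Selecta Math. (N.S.) 28
(2022), arXiv:1910.05302.

\bibitem{BCM} C.~Bisi, A.~Calabri and M.~Mella, \emph{On plane Cremona
transformations of fixed degree}, J. Geom. Anal. 25 (2015), arXiv:1212.0996.

\bibitem{BH} I.~Biswas and J.~Huisman, \emph{Rational real algebraic models of
topological surfaces}, Doc. Math. 12 (2007), arXiv:math/0701402.

\bibitem{Ca} S.~Cantat, \emph{Birational permutations}, C. R. Math. Acad. Sci.
Paris 347 (2009).

\bibitem{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of
surfaces}, Amer. J. Math. 123 (2001).

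\bibitem{FM} S.~Friedland and J.~Milnor, \emph{Dynamical properties of plane
polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem{GLU} A.~Genevois, A.~Lonjou and C.~Urech, \emph{Cremona groups over
finite fields, Neretin groups, and non-positively curved cube complexes},
arXiv:2110.14605.

\bibitem{HM} C.~Hacon and J.~McKernan, \emph{The Sarkisov program}, J. Algebraic
Geom. 22 (2013).

\bibitem{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{vdK} W.~van der Kulk, \emph{On polynomial rings in two variables}, Nieuw
Arch. Wiskunde (3) 1 (1953).

\bibitem{Lo} A.~Lonjou, \emph{Pavage de Vorono\"\i{} associ\'e au groupe de
Cremona}, Publ. Mat. 63 (2019).

\bibitem{Man} Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry, arithmetic},
second edition, North-Holland, 1986.

\bibitem{Mau} S.~Maubach, \emph{Polynomial automorphisms over finite fields},
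Serdica Math. J. 27 (2001).

\bibitem{Mo} S.~Mori, \emph{Threefolds whose canonical bundles are not
numerically effective}, Ann. of Math. (2) 116 (1982).

\end{thebibliography}

\end{document}
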